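\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\def\pf{\noindent{\bf Proof. }}
\def\qed{\hfill$\square$\medskip}
\def\C{\mathbb C}
\def\P{\mathbb P}
\numberwithin{equation}{section}

\begin{document}
\title{Admissible hypersurfaces and one-loop exact Fourier transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A hypersurface in $\P^{n+1}$ is admissible if it carries a nonzero density whose Fourier integral has a one-term stationary phase expansion. Its rank is the dimension of the space of such densities. Kontsevich and Odesskii conjectured that the rank can be infinite only if the hypersurface and its dual are both ruled. We prove this in every dimension, in a sharp form: if one of the two is not ruled, then both are algebraic and the rank is at most $(n+1)!$. We also find all admissible surfaces in $\P^3$. They are the ruled surfaces, the Steiner quartics and their duals, the cubic $x_1x_2x_3=x_0^3$, and three families of quartics, represented by the surfaces of Kummer, Pl\"ucker and Dupin.
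\end{abstract}

\section{Introduction}

In \cite{KO}, Kontsevich and Odesskii asked for which functions $f,g$ of $n$ variables the stationary phase expansion of
$$
\int g(x)\,e^{(f(x)+x\cdot y)/\hbar}\,dx
$$
reduces, for all $y$, to its first term. The question grew out of the study of elementary functions with elementary Fourier transforms in \cite{EKP}. If such an amplitude $g\ne0$ exists, the graph of $f$ is called \emph{admissible}, and the dimension of the space of these amplitudes is its \emph{rank}.

It was shown in \cite{KO} that admissibility is invariant under projective transformations and projective duality. That paper also gives many examples, including ruled surfaces, the Steiner and Kummer surfaces, the Segre cubic, and hypersurfaces of rank $(n+1)!$ for every $n\ge2$. It contains a complete classification for $n=1$ and partial classification results for $n=2$. For $n=2$ its authors also showed that the rank is infinite exactly for ruled surfaces. For general $n$ they conjectured that infinite rank forces the hypersurface and its dual to be ruled, and that finite rank forces algebraicity.

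In this article we prove the first conjecture. We prove the second one unless the hypersurface and its dual are both ruled, and we complete the classification for $n=2$.

The starting point is an idea of Agranovsky \cite{Ag}, who used it to characterize paraboloids among polynomially integrable convex hypersurfaces. Multiplying the amplitude by a polynomial of degree $k$ moves the last term of a finite expansion by at most $k$ places. A zero of high order moves the first term, and the first term cannot pass the last. In \cite{Ag} the first term is controlled by positivity. This is not available over $\C$, and we use instead a differential equation satisfied by that term.

Our classification also uses monodromy of vanishing cycles, a method familiar from Arnold's problem on algebraically integrable bodies; see \cite{Va} and the recent work \cite{Sh}. It leads to surfaces whose vanishing cycles are zero with coefficients in a local system. For constant coefficients, such surfaces are described by the theorems of Kronecker--Castelnuovo \cite{Ca} and Zak (see \cite{Lv}).

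\section{Definitions and main results}

Let $n\ge2$, and let $f$ be holomorphic in a domain $\Omega\subset\C^n$, with nowhere vanishing Hessian. We shrink $\Omega$ whenever convenient. In particular, we assume that $y=-df(x)$ is a biholomorphic change of variables. Let $M\subset\C^{n+1}\subset\P^{n+1}$ be the graph of $f$, and let $\widehat f(y)=f(x)+x\cdot y$ be the Legendre transform. In suitable coordinates, the graph $\widehat M$ of $\widehat f$ is the projective dual of $M$.

For $g$ holomorphic in $\Omega$, the stationary phase method gives a formal series
\begin{equation}\label{E:exp}
\int g(x)\,e^{(f(x)+x\cdot y)/\hbar}\,dx=(2\pi\hbar)^{n/2}e^{\widehat f(y)/\hbar}\sum_{k\ge0}\hbar^k\,\widehat g_k(y).
\end{equation}
Here $\widehat g_k(y)$ depends linearly on the $2k$-jet of $g$ at the critical point, and $\widehat g_0=g\det(-f'')^{-1/2}$.

\begin{definition}
Let $F_N$ be the space of all $g$ with $\widehat g_k\equiv0$ for $k>N$. The hypersurface $M$ is admissible if $F_0\neq0$, and its rank is $\dim F_0$. We call $M$ ruled if through each of its points there passes a germ of a complex line contained in $M$.
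\end{definition}

We use two facts from \cite[Remark 1.3 and Section 3]{KO}.
\begin{itemize}
\item[(D)] $M$ and $\widehat M$ have the same rank.
\item[(P)] Admissibility does not depend on the projective coordinates. For $n=2$, when the plane at infinity $x_0=0$ is replaced by $x_0'=0$, a form $g\,dx$ with $g\in F_0$ is replaced by $(x_0/x_0')^2g\,dx$.
\end{itemize}

The two conjectures mentioned above are Conjectures 9.1 and 9.3 of \cite{KO}.

\begin{conjecture}\label{C:ruled}
If the rank of $M$ is infinite, then $M$ and $\widehat M$ are both ruled.
\end{conjecture}

\begin{conjecture}\label{C:alg}
If $M$ is admissible and has finite rank, then $M$ is algebraic.
\end{conjecture}

\begin{theorem}\label{T:main}
Let $M$ be admissible, and suppose that $M$ or $\widehat M$ is not ruled. Then the rank of $M$ is at most $(n+1)!$, and $M$ and $\widehat M$ are contained in algebraic hypersurfaces. If $M$ is not ruled, its Zariski closure has degree at most $(n+1)!$. The bound for the rank is attained for every $n$.
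\end{theorem}

\begin{corollary}
Conjecture \ref{C:ruled} is true for all $n$. Conjecture \ref{C:alg} is true for $n=2$, and for all $n$ unless $M$ and $\widehat M$ are both ruled.
\end{corollary}

The assertion for $n=2$ follows because ruled surfaces have infinite rank \cite[Section 5.3]{KO}.

To state the classification, we call a quartic a \emph{Steiner surface} if it is the image of $\P^2$ under a base point free system of conics. We write $\equiv$ for numerical equivalence of divisors. Consider the following triples $(Z,\Theta,\iota)$.
\begin{itemize}
\item[(a)] $Z$ is the Jacobian of a smooth curve $\Theta\subset Z$ of genus two, and $\iota=-1$.
\item[(b)] $Z$ is a $\P^1$-bundle over an elliptic curve, $\Theta$ is a section with $\Theta^2=2$, and $\iota$ is an involution with finitely many fixed points which induces $-1$ on the base.
\item[(c)] $Z\subset\P^3$ is an irreducible quadric, $\Theta$ is a smooth plane section, and $\iota$ is an involution with finitely many fixed points.
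\end{itemize}

\begin{definition}
A quartic of Kummer type is the image of a morphism $\phi:Z\to\P^3$ such that $\phi$ has degree two onto its image, $\phi\circ\iota=\phi$, and $\phi^*\mathcal O(1)\equiv2\Theta$. Here $(Z,\Theta,\iota)$ is as in {\rm(a), (b)} or {\rm(c)}.
\end{definition}

In classical terms, (a) gives the Kummer quartics with sixteen nodes. The general surface in (b) is Pl\"ucker's quartic with a double line and eight nodes. Case (c) gives the projections of the quartic del Pezzo surfaces with singularities $4A_1$ or $A_3+2A_1$, among them the quartic cyclides of Dupin. The proofs do not use these names.

\begin{theorem}\label{T:surf}
Let $n=2$. Then $M$ is admissible if and only if it is ruled or is contained in one of the following surfaces:
\begin{enumerate}
\item a Steiner surface, or the cubic dual to a Steiner surface;
\item a cubic projectively equivalent to $x_1x_2x_3=x_0^3$;
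\item a quartic of Kummer type.
\end{enumerate}
\end{theorem}

\subsection{Plan of the proof}

In Section \ref{S:phase} we attach to each $g\in F_N$ a polynomial $G$, the leading term of its Fourier integral near a fixed direction. Finiteness of the expansion confines $G$ to $N+1$ consecutive degrees. Moreover, $G$ solves an equation with constant coefficients whose symbol is $f$. If $M$ is not ruled, these two conditions give $\dim F_N=O(N^n)$. But $F_N$ contains the products of an element of $F_0$ with all polynomials of degree $N$ in $n+1$ variables. This forces $M$ to be algebraic.

In Section \ref{S:surf} we sharpen the count for surfaces and find that the degree is $3$ or $4$. For quartics the upper and lower bounds agree to leading order, which prevents the amplitude from branching along curves. A monodromy argument then gives a double cover on which the tangent plane sections split, and this determines the surface. Cubics are handled by duality.

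\section{Stationary phase expansion}\label{S:phase}

The formal integrals (\ref{E:exp}) can be differentiated in the parameters and integrated by parts. Indeed, in each order these rules are universal identities between Taylor coefficients. They hold for convergent real integrals with a cut-off, and hence they always hold.

\subsection{Multiplication by polynomials}

Put $X=(x,f(x))$ and $\xi=(y/\hbar,1/\hbar)$. Then (\ref{E:exp}) takes the form
\begin{equation}\label{E:J}
J_g(\xi):=\int g\,e^{\langle\xi,X\rangle}dx=e^{h(\xi)}\sum_{k\ge0}b_k(\xi),
\end{equation}
where $h$ is homogeneous of degree $1$ and $b_k$ is homogeneous of degree $-n/2-k$. The next lemma is the observation from \cite{Ag} on which our argument rests.

\begin{lemma}\label{L:mult}
If $g\in F_N$ and $T$ is a polynomial of degree $k$ on $\C^{n+1}$, then $T(X)g\in F_{N+k}$.
\end{lemma}

\pf We have $J_{Tg}=T(\partial_\xi)J_g$. A derivative of $e^hb_j$ has only terms of degrees $-n/2-j$ and $-n/2-j-1$. \qed

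\subsection{The leading term at a point}

Translating $x$, or subtracting an affine function from $f$, does not change the spaces $F_N$. So near any chosen point we may write
$$
f=f_2+f_3+\cdots,
$$
with $f_j$ homogeneous of degree $j$. We put $f_j=0$ for $j<2$. The operator $f(\partial_\eta)$ acts on polynomials in $\eta\in\C^n$. Let $P_{m,N}$ be the space of polynomials $G(\eta)$ such that $f(\partial_\eta)G=0$ and all homogeneous components of $G$ have degrees between $m-N$ and $m$.

\begin{lemma}\label{L:lead}
$\dim F_N\le\sum_{m\ge0}\dim P_{m,N}$.
\end{lemma}

\pf For $g\in F_N$, substitute $y=\hbar\eta$ in (\ref{E:exp}) and put
\begin{equation}\label{E:E}
E_g:=(2\pi\hbar)^{-n/2}\int g\,e^{x\cdot\eta}e^{f/\hbar}dx
=e^{\widehat f(\hbar\eta)/\hbar}\sum_{k=0}^N\hbar^k\widehat g_k(\hbar\eta).
\end{equation}
On the left, $e^{x\cdot\eta}$ is treated as part of the amplitude. The two sides have the same derivatives at $\eta=0$, by differentiation under the integral sign. Since $\widehat f$ vanishes to second order at $0$, both sides belong to $\C[\eta][[\hbar]]$, and the exponential on the right is $1+O(\hbar)$. If $g\ne0$, then $\widehat g_0\neq0$, and so $E_g\ne0$.

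Suppose that $E_g=\hbar^mG(\eta)+O(\hbar^{m+1})$. By (\ref{E:E}), $G$ is the sum over $0\le k\le N$ of the components of degree $m-k$ of the functions $\widehat g_k$. Insertion of the factor $f$ into the integral can be effected either by $f(\partial_\eta)$ or by $-\hbar^2\partial_\hbar$. Therefore
$$
f(\partial_\eta)E_g=-\hbar\Big(\hbar\partial_\hbar+\frac n2\Big)E_g=O(\hbar^{m+1}).
$$
Thus $G\in P_{m,N}$. The order of $E_g$ in $\hbar$ defines a separated filtration of $F_N$, and we have embedded its $m$-th quotient into $P_{m,N}$. \qed

\subsection{Lines of high contact}

The following lemma is due to Landsberg \cite[Theorem 2]{La}. We include a proof in our local setting.

\begin{lemma}\label{L:lines}
If $M$ is not ruled, then at a general point the forms $f_2,\dots,f_{n+1}$ have no common zero in $\C^n\setminus\{0\}$.
\end{lemma}

\pf The points at which there is such a zero form an analytic set. Suppose that this set is all of $\Omega$. On a smaller open set, choose a common zero $v(x)\ne0$ holomorphically. Consider the covectors $w_j=d^jf_x(v,\dots,v,\cdot)$, $j\ge2$. If $w_j(v)\equiv0$, differentiation in $x$ gives
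\begin{equation}\label{E:w}
w_{j+1}=-j\,w_j\circ dv.
\end{equation}
This applies for $2\le j\le n+1$. The $n$ covectors $w_2,\dots,w_{n+1}$ annihilate $v$, so they are linearly dependent. By (\ref{E:w}), their span therefore contains $w_2\circ(dv)^i$ for all $i$. Induction with (\ref{E:w}) now gives $w_j(v)\equiv0$ for every $j$. Hence $f$ is affine on the line through $x$ with direction $v(x)$.

The points of $M$ through which a line passes also form an analytic set. It has interior points, so $M$ is ruled. \qed

\subsection{The dimension of $F_N$}

\begin{lemma}\label{L:count}
Suppose that $f_2,\dots,f_{n+1}$ have no common nonzero root. Then $P_{m,N}=0$ for $m\ge N+n(n+1)(N+1)$, and
\begin{equation}\label{E:bound}
\dim F_N\le(n+1)!\binom{N+n}{n}.
\end{equation}
\end{lemma}

\pf Write $G\in P_{m,N}$ as $G_0+\dots+G_N$, with $G_k$ homogeneous of degree $m-k$. Then $\sum_kf_{s-k}(\partial)G_k=0$ for every $s$. Let $Q$ be the graded module over $R=\C[x_1,\dots,x_n]$ with generators $e_0,\dots,e_N$, where $\deg e_k=k$, and with the $N+n$ relations
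$$
\sum_{k=0}^Nf_{s-k}\,e_k=0,\qquad 2\le s\le N+n+1.
$$
The rule $Te_k\mapsto(T(\partial)G_k)(0)$ embeds $P_{m,N}$ into the dual space of $Q_m$.

For $2\le j\le n+1$, let $\Delta_j$ be the maximal minor formed by the relations $s=j,\dots,j+N$. It is homogeneous of degree $j(N+1)$ and annihilates $Q$. Given $v\ne0$, take the least $j$ with $f_j(v)\ne0$. The corresponding matrix is triangular at $v$, so $\Delta_j(v)=f_j(v)^{N+1}\ne0$. Thus $\Delta_2,\dots,\Delta_{n+1}$ is a regular sequence. Its ideal contains all forms of degree $n(n+1)(N+1)$, which proves the first assertion.

We have shown that the ideal of maximal minors of our $(N+1)\times(N+n)$ matrix has codimension $n$, the largest possible value. In this situation the Buchsbaum--Rim complex is a graded free resolution of the cokernel \cite[Theorem A2.10]{Ei}. Hence $\dim Q$ depends only on the degrees of the generators and relations. We may compute it for $f_j=x_{j-1}^j$, $2\le j\le n+1$, with all other $f_j$ zero.

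The ring $R$ is free of rank $(n+1)!$ over the polynomial ring $R'=\C[x_1^2,\dots,x_n^{n+1}]$. So $\dim Q=(n+1)!\dim Q'$, where $Q'$ is the cokernel of the same matrix over $R'$. Give the variables of $R'$ degree $1$ and the generators of $Q'$ degree $0$. The matrix is now linear, and the next term of the Buchsbaum--Rim resolution is generated in degree $N+2$. For $d\le N+1$ we get
\begin{align*}
\dim Q'_d&=(N+1)\binom{d+n-1}{n-1}-(N+n)\binom{d+n-2}{n-1}\\
&=(N+1-d)\binom{d+n-2}{n-2}.
\end{align*}
In particular $Q'_{N+1}=0$. Summing over $d$ gives $\dim Q'=\binom{N+n}{n}$, and Lemma \ref{L:lead} yields (\ref{E:bound}). \qed

\subsection{End of the proof of Theorem \ref{T:main}}\label{S:end1}

The dual of an algebraic hypersurface is algebraic. By (D), we may therefore assume that $M$ is not ruled. Then (\ref{E:bound}) holds, by Lemma \ref{L:lines}. For $N=0$ it is the bound for the rank.

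Let $A_{\le N}$ be the space of restrictions to $M$ of polynomials of degree at most $N$. For $0\neq g\in F_0$, Lemma \ref{L:mult} gives
\begin{equation}\label{E:lower}
A_{\le N}\,g\subset F_N.
\end{equation}
If no nonzero polynomial vanished on $M$, the left side would have dimension $\binom{N+n+1}{n+1}$, contradicting (\ref{E:bound}) for large $N$. So the Zariski closure of $M$ is an irreducible hypersurface, of some degree $D$. Then $\dim A_{\le N}\sim DN^n/n!$, and (\ref{E:bound}) gives $D\le(n+1)!$.

For sharpness, consider $x_1\cdots x_{n+1}=1$. This hypersurface contains no affine line. Liouville's formula states that, for $z>0$,
$$
\int_{\mathbb R_+^n}\exp\Big(-\sum_{j=1}^n x_j-\frac{z^{n+1}}{x_1\cdots x_n}\Big)\prod_{j=1}^nx_j^{\frac j{n+1}}\frac{dx_j}{x_j}
=\frac{(2\pi)^{n/2}}{\sqrt{n+1}}\,e^{-(n+1)z}.
$$
(The Mellin transforms of the two sides agree by Gauss's multiplication formula.) After rescaling the $x_j$, it says that $\prod_jx_j^{j/(n+1)-1}\in F_0$ for $f=-1/(x_1\cdots x_n)$. Permuting the $n+1$ coordinates gives $(n+1)!$ distinct monomial amplitudes, which are linearly independent. \qed

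\section{Admissible surfaces}\label{S:surf}

Now let $n=2$. Until Section \ref{S:suff}, $M$ is admissible and not ruled. We fix $0\ne g\in F_0$. By Theorem \ref{T:main}, the Zariski closure of $M$ is an irreducible surface $\Sigma\subset\P^3$. Its degree $D$ is at least $3$, since quadrics are ruled. The dual surface is admissible as well. It is not ruled, because the dual of a nondevelopable ruled surface is ruled.

Let $S$ be the normalization of $\Sigma$, and $S^0$ the smooth locus of $S$. By a \emph{plane section} we mean the preimage of a plane in $S$.

For a general point $a$, the tangent plane section $Y$ lies in $S^0$ and is smooth except for a node at $a$. Indeed, by biduality, a general tangent plane touches the smooth part of $\Sigma$ only once. For the same reason it does not belong to the dual variety of any prescribed point or curve. It is therefore transverse to the remaining strata of $S\to\P^3$.

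The Kronecker--Castelnuovo theorem \cite{Ca} says that an irreducible surface in $\P^3$ with a two-dimensional family of reducible plane sections is ruled or is a Steiner surface. In Sections \ref{S:deg}--\ref{S:cover} we assume that $\Sigma$ is not a Steiner surface. Thus $Y$ is irreducible.

\subsection{The degree}\label{S:deg}

\begin{lemma}\label{L:deg}
$\dim F_N\le\frac{D}{D-2}N^2+O(N)$. Consequently, $D\le4$.
\end{lemma}

\pf Take a general point $a$ as the origin. Near $a$, the curve $Y$ is given by $f=0$. Let $(\mathcal O,\mathfrak m)$ be its local ring at $a$, so that $\dim\mathcal O/\mathfrak m^{m+1}=2m+1$. Under the pairing $(T(\partial)G)(0)$, the space $P_{m,N}$ is the annihilator of the image in $\mathcal O/\mathfrak m^{m+1}$ of the polynomials of degree at most $k=m-N-1$.

For $m\le N$ this gives $\dim P_{m,N}\le 2m+1$. Let $k\ge0$. The polynomials of degree at most $k$ span on $Y$ a space of dimension at least $Dk-c_0$, where $c_0\ge0$ depends only on $D$. On the normalization of $Y$ they are sections of a line bundle of degree $Dk$. Those lying in $\mathfrak m^{m+1}$ vanish to order $m+1$ at both points over $a$, so they span a space of dimension at most $\max(0,Dk-2m-1)$. Hence
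$$
\dim P_{m,N}\le\max\big(0,\,2N+3-(D-2)k\big)+c_0.
$$
By Lemma \ref{L:count}, only $O(N)$ values of $m$ contribute. Summing over $m$ gives
$$
\dim F_N\le N^2+\frac{2N^2}{D-2}+O(N).
$$
On the other hand, (\ref{E:lower}) gives $\dim F_N\ge DN^2/2+O(N)$. Thus $D\le4$. \qed

In Sections \ref{S:cont}--\ref{S:cover} we assume that $D=4$. The two bounds then give
\begin{equation}\label{E:tight}
\dim\big(F_N/A_{\le N}\,g\big)=O(N).
\end{equation}

\subsection{Continuation of the amplitude}\label{S:cont}

Let $A$ be the coordinate ring of the affine part of $\Sigma$, let $B$ be its normalization, and let $K$ be their field of fractions. Fix $0\ne c\in A$ with $cB\subset A$.

\begin{lemma}\label{L:cont}
The form $dg/g$ is rational on $S$. Along every curve in $S$, it has at most a simple pole, with integer residue.
\end{lemma}

\pf First, $F_N\subset Kg$ for all $N$. Indeed, if $u\in F_{N_0}$ did not lie in $Kg$, then $A_{\le N-N_0}u$ would violate (\ref{E:tight}).

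Let $\theta$ be a derivation of $B$. Define $u_k$ by $u_k\,dx=\operatorname{Lie}_\theta^k(cg\,dx)$. We claim that
\begin{equation}\label{E:uk}
u_k\in F_{w(k+1)}
\end{equation}
for some integer $w\ge1$ independent of $k$. To see this, write
$$
\theta^ke^{\langle\xi,X\rangle}=\sum_\alpha q_{k,\alpha}\,\xi^\alpha e^{\langle\xi,X\rangle},\qquad q_{k,\alpha}\in B.
$$
Choose finitely many generators $\beta_i$ of the $A$-module $B$, including $1$, and put $B_j=\sum_iA_{\le j}\beta_i$. Both $\theta$ and multiplication by any $\theta(X_l)$ raise this filtration by a bounded amount. Also $cB_j\subset A_{\le j+\mathrm{const}}$. So $cq_{k,\alpha}\in A_{\le w(k+1)}$ for a suitable $w$. Integration by parts gives
$$
J_{u_k}=(-1)^k\sum_\alpha\xi^\alpha J_{cq_{k,\alpha}g}.
$$
The factors $\xi^\alpha$ do not lower degrees of homogeneity, so (\ref{E:uk}) follows from Lemma \ref{L:mult}.

Thus $u_k=R_kcg$ with $R_k\in K$. Taking $k=1$ and varying $\theta$, we see that $dg/g$ is rational. Put $\rho=R_1$. Then $R_{k+1}=\theta R_k+\rho R_k$.

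Let $\Gamma$ be an irreducible curve in the affine part of $S$. Choose $\theta$ transverse to $\Gamma$ at a general point. Near that point take coordinates $(z,z')$ with $\theta=\partial_z$ and $\Gamma=\{z=0\}$. If $\rho$ has a pole of order $s\ge2$ along $\Gamma$, then $R_k$ has a pole of order $ks$. If $\rho$ has a simple pole with residue $r$, then
$$
R_k=r(r-1)\cdots(r-k+1)\,z^{-k}+O(z^{1-k}).
$$

Suppose that $s\ge2$, or that $r$ is not a nonnegative integer constant. Then, for $k$ larger than some $k_0$, the functions $cR_k$ have poles of strictly increasing orders along $\Gamma$. Let $\ell$ be a linear function that is not constant on $\Gamma$. The functions
$$
\ell^{\,j}u_k,\qquad k>k_0,\quad 0\le j\le N-w(k+1),
$$
lie in $F_N$. Comparing pole orders shows that they are linearly independent modulo $Ag$. Their number is $N^2/(2w)+O(N)$, which contradicts (\ref{E:tight}).

So $\rho-r/z$ is holomorphic for some integer $r\ge0$. Write $cg\,dx=\psi\,dz\wedge dz'$. The meromorphic form $d\psi/\psi-r\,dz/z$ is closed and its $dz$-component is holomorphic. Hence it is holomorphic. This proves the assertion for $\Gamma$.

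For curves at infinity, use another affine chart. By (P), this changes $g$ only by a rational factor. \qed

It follows that $g$ continues to a multivalued meromorphic function on $S^0$, without branching along curves. The constant multiples of its branches form a local system $L$ of rank one on $S^0$.

\subsection{The vanishing cycle}

Suppose that the linear function $\varphi=\langle\xi,X\rangle$ has a critical point $a$ on $M$, with critical value $h$. Choose Morse coordinates with $\varphi=h-v_1v_2$. For a holomorphic amplitude $u$, write $u\,dx=\sum c_{jk}v_1^jv_2^k\,dv_1\wedge dv_2$. Up to a constant factor, the expansion of $\int ue^{\lambda\varphi}dx$ is $e^{\lambda h}\sum_k k!\,c_{kk}\lambda^{-k-1}$. If $\delta_t$ is the vanishing circle on the curve $\varphi=t$, then
\begin{equation}\label{E:period}
\int_{\delta_t}\frac{u\,dx}{d\varphi}=\pm2\pi i\sum_{k\ge0}c_{kk}(h-t)^k.
\end{equation}
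Therefore $u\in F_N$ if and only if all these periods are polynomials in $t$ of degree at most $N$.

Let $U$ be the set of planes whose sections $C$ are smooth and lie in $S^0$. The groups $H_1(C,L)$ form a local system on $U$. For a plane near a general tangent plane, the circle $\delta$, together with the given branch of $g$, defines a class $[\delta]\in H_1(C,L)$.

We shall use the Zariski--Lefschetz theorem \cite[Theorem 1.1]{FL} in two cases. The fundamental group of the intersection of $U$ with a general pencil surjects onto $\pi_1(U)$. Also, $\pi_1(C)$ surjects onto $\pi_1(S^0)$.

\begin{lemma}\label{L:van}
$[\delta]=0$.
\end{lemma}

\pf We first show that $[\delta]$ is invariant under $\pi_1(U)$. Take a general pencil containing a tangent plane to $M$. By (P), we may place a general member of it at infinity. The other members are then given by $\varphi=t$. Denote the affine parts of their sections by $C_t'$.

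Choose $c$ so that, in addition, $cg\,dx$ has no poles in the affine part of $S^0$. For $T\in B$ the amplitude $Tcg$ has a finite expansion. By (\ref{E:period}), the periods over $\delta_t$ of the forms
\begin{equation}\label{E:forms}
Tcg\,dx/d\varphi,\qquad T\in B,
\end{equation}
are polynomials in $t$. In particular they do not change under monodromy.

For general $t$, the forms (\ref{E:forms}) span the dual space of $H_1(C'_t,L)$. Indeed, by the algebraic de Rham theorem for connections with regular singularities \cite{De1}, every class is represented by a form $g\omega$, holomorphic on $C_t'$, with $\omega$ rational. Since $C'_t$ is affine, we can subtract an exact form so that the result vanishes on the zero divisor of $cg\,dx/d\varphi$. It then has the form (\ref{E:forms}). Thus $[\delta]$ is invariant under the monodromy of the pencil, and hence under $\pi_1(U)$.

Suppose that $[\delta]\ne0$. Every loop in $S^0$ is homotopic to a loop $\gamma$ consisting of general points of tangency. Move the point of tangency along $\gamma$, and let a nearby plane in $U$ follow it along a closed path. The circle $\delta$ returns to itself, possibly with reversed orientation, and the branch of $g$ is continued along $\gamma$. Invariance of $[\delta]$ shows that the monodromy of $L$ along $\gamma$ is $\pm1$.

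So $L$ becomes trivial on a connected cover of $S^0$ of degree at most two. Let $Z$ be a smooth projective completion of this cover that maps to $S$, and let $\widetilde C\subset Z$ be the preimage of $C$. Then $H_1(C,L)$ is a direct summand of $H_1(\widetilde C,\C)$. The class $[\delta]$ is a combination of vanishing circles, so it maps to zero in $H_1(Z,\C)$. Hence its Poincar\'e dual is orthogonal to the image $W$ of $H^1(Z,\C)$ in $H^1(\widetilde C,\C)$.

On the other hand, the global invariant cycle theorem \cite[Th\'eor\`eme 4.1.1]{De2} says that every class invariant under the monodromy of the pencil belongs to $W$. (Blowing up the base points does not change $H^1$.) The intersection form is nondegenerate on $W$, since $W$ is a Hodge substructure. Therefore $[\delta]=0$, a contradiction. \qed

\subsection{The double cover}\label{S:cover}

Let $p$ be the genus of $C$. Since $Y$ is irreducible, $C\setminus\delta$ is connected. Thus $1\le p\le3$. The index argument in the next lemma is of the kind used by Nori \cite{No}.

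\begin{lemma}\label{L:split}
The local system $L$ has order two. Let $Z$ be an equivariant smooth completion of the associated double cover, with involution $\iota$, morphism $\phi:Z\to\P^3$ and hyperplane class $H$. Then the preimage of $Y$ is $Y_1+\iota Y_1$, where $Y_1$ is a smooth curve of genus $p-1$, and
$$
Y_1^2=2,\qquad H\equiv2Y_1.
$$
Moreover, the dual of $\Sigma$ has even degree.
\end{lemma}

\pf Consider the exact sequence
$$
H^0(C\setminus\delta,L)\cong H_2(C,\delta;L)\longrightarrow H_1(\delta,L)\longrightarrow H_1(C,L).
$$
By Lemma \ref{L:van}, its first term is nonzero. So $L$ is trivial on $C\setminus\delta$. It is not trivial on $C$, because a nonseparating circle is not homologous to zero. Consequently the monodromy group of $L$ on $S^0$ is a nontrivial cyclic group, and $L$ is trivial on $Y\setminus\{a\}$.

Take any finite quotient of this group, of order $\nu\ge2$, and a smooth completion of the corresponding cover. The preimage of $Y$ is a cycle $Y_1+\dots+Y_\nu$ of copies of the normalization of $Y$. Each of them meets the union of the others transversally in two points. Hence
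$$
H^2=4\nu,\qquad H\cdot Y_1=4,\qquad Y_1^2=2.
$$
The Hodge index theorem gives $16\ge8\nu$. So $\nu=2$, and the case of equality gives $H\equiv2Y_1$. As this holds for every nontrivial finite quotient, the group has order two.

Finally, let $z_1,z_2\in Z$ be general points. The number of tangent planes through the line joining $\phi(z_1)$ and $\phi(z_2)$ is the degree of the dual surface. For each such plane, the component of the section through $z_1$ contains exactly one of $z_2$ and $\iota z_2$. Since $Z\times Z$ is irreducible, the two alternatives occur equally often. \qed

\begin{lemma}\label{L:q}
The irregularity of $Z$ is $p-1$, and $\iota$ acts as $-1$ on $H^1(Z,\C)$. The natural map $\operatorname{Jac}(Y_1)\to\operatorname{Alb}(Z)$ is an isomorphism.
\end{lemma}

\pf Take the plane at infinity to be general, and let $\widetilde C_\infty\subset Z$ be its preimage. A superscript $-$ denotes the anti-invariant part.

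Let $\sigma\in H^0(K_Z+\widetilde C_\infty)^-$. Then $\sigma/d\varphi$ is a holomorphic anti-invariant form on the compact curve $\varphi=t$. Its period over $\delta$ is zero by Lemma \ref{L:van}. By (\ref{E:period}), $\sigma$ vanishes at the general point $a$, so $\sigma=0$.

The adjunction sequence now embeds $H^0(K_{\widetilde C_\infty})^-$ into $H^1(K_Z)^-$. The first space has dimension $p-1$, because $\widetilde C_\infty$ is a connected unramified double cover of a curve of genus $p$. By Serre duality, $\dim H^1(\mathcal O_Z)^-\ge p-1$. The divisor $Y_1$ is nef and big, so $H^1(\mathcal O_Z(-Y_1))=0$ by Ramanujam's vanishing theorem. Thus $H^1(\mathcal O_Z)$ embeds into $H^1(\mathcal O_{Y_1})$, which has dimension $p-1$. This proves the first two assertions, and shows that $\operatorname{Jac}(Y_1)\to\operatorname{Alb}(Z)$ is an isogeny.

Pull this isogeny back to $Z$. We obtain a connected unramified cover in which $Y_1$ lifts to disjoint curves of self-intersection $2$, one for each sheet. By the Hodge index theorem there is only one sheet. \qed

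\begin{lemma}\label{L:type}
$\Sigma$ is a quartic of Kummer type.
\end{lemma}

\pf Since $H\equiv2Y_1$, the curves contracted by $\phi$ are exactly those orthogonal to $Y_1$. The cover is unramified over $S^0$, so every curve fixed pointwise by $\iota$ is contracted by $\phi$. Let $\alpha$ be the Albanese map of $Z$.

\emph{Case $p=1$.} Here $Y_1\cong\P^1$ and $H^1(\mathcal O_Z)=0$. Restriction to $Y_1$ shows that $|Y_1|$ is base point free and has dimension $3$. It maps $Z$ birationally onto a quadric, contracting the same curves as $\phi$. Both $\phi$ and $\iota$ descend to the quadric. This is case (c).

\emph{Case $p=2$.} By Lemma \ref{L:q}, $Y_1$ is a section of $\alpha$. It is nef and $K_Z\cdot Y_1=-2$, so $Z$ is birationally ruled and the general fibre of $\alpha$ is $\P^1$. In each fibre exactly one component meets $Y_1$, and it has multiplicity one. Blowing down all the other components gives a $\P^1$-bundle. These components are the ones orthogonal to $H$, so $\phi$ and $\iota$ descend. For a suitable origin, $\iota$ acts on the base as $-1$. A fixed curve would therefore be a fibre, but no fibre is contracted by $\phi$. This is case (b).

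\emph{Case $p=3$.} Now $C$ is a smooth plane quartic, and $\alpha$ maps $Y_1$ isomorphically onto a theta divisor $\Theta$.

Suppose that $\alpha(Z)=\Theta$. A fibre of $\alpha$ has intersection number $1$ with $Y_1$, hence $2$ with $H$. So the equivariant map $\widetilde C\to\Theta$ has degree two. It induces a map $C\to\Theta/\iota\cong\P^1$ of degree two. This is impossible, since a smooth plane quartic is not hyperelliptic.

Thus $\alpha$ is surjective. We have
$$
Y_1^2=2,\qquad Y_1\cdot\alpha^*\Theta=2,\qquad(\alpha^*\Theta)^2=2\deg\alpha.
$$
By the Hodge index theorem, $\deg\alpha=1$ and $\alpha^*\Theta\equiv Y_1$. So $\phi$ descends to the Jacobian, on which $\iota$ acts as $-1$ for a suitable origin. This is case (a). \qed

\subsection{End of the proof of Theorem \ref{T:surf}}\label{S:suff}

\subsubsection{Necessity}

We have shown that an admissible surface which is not ruled has degree $3$ or $4$. If its degree is $4$, then either it is a Steiner surface, or it is of Kummer type and its dual has even degree.

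Let $\Sigma$ be a cubic, and apply this to the dual surface. If the dual is a quartic, it must be a Steiner surface, because its own dual has the odd degree $3$. Otherwise $\Sigma$ has class $3$. In the classification of cubic surfaces \cite{BW}, the only irreducible cubic of class $3$ that is not ruled is the one with three singular points of type $A_2$. It is projectively equivalent to $x_1x_2x_3=x_0^3$.

\subsubsection{Sufficiency}

Ruled surfaces and Steiner surfaces are admissible by \cite[Section 5]{KO}. So are the duals of the latter, by (D). The cubic $x_1x_2x_3=x_0^3$ was treated in Section \ref{S:end1}. For quartics of Kummer type we give a uniform argument; case (a) is already in \cite{KO}.

If $Z$ is a quadric cone, replace it by its minimal resolution. Let $q=2,1,0$ be the irregularity of $Z$ in cases (a), (b), (c), respectively. In all three cases $K_Z\cdot\Theta=2q-4$, and $\iota$ acts as $-1$ on $H_1(Z,\mathbb Q)$.

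The preimage $\widetilde C$ of a general plane is a smooth connected curve on which $\iota$ acts freely. By adjunction it has genus $2q+1$. Thus $\widetilde C/\iota$ has genus $q+1$, and $\dim H_1(\widetilde C,\mathbb Q)^-=2q$. By the Lefschetz theorem this space surjects onto $H_1(Z,\mathbb Q)$, which has the same dimension. The map is therefore an isomorphism. A vanishing circle $\delta$ bounds in $Z$, so $\delta-\iota\delta$ is homologous to zero in $\widetilde C$.

By (P), we may take the plane at infinity to be general. Ramanujam's theorem gives $H^1(K_Z+\widetilde C_\infty)=0$. Hence the restriction map
$$
H^0(K_Z+2\widetilde C_\infty)^-\longrightarrow H^0\big(K_{\widetilde C_\infty}+\widetilde C_\infty|_{\widetilde C_\infty}\big)^-
$$
is surjective. By Riemann--Roch on $\widetilde C_\infty/\iota$, its target has dimension $q+4$. So there is a nonzero anti-invariant $2$-form $\sigma$ on $Z$ with at most a double pole at infinity and no other poles. On one sheet over $M$, write $\sigma=g\,dx$.

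Take a general linear function $\varphi$ with a critical point on $M$. On the affine curve $\varphi=t$, the cycle $\delta_t-\iota\delta_t$ is homologous to an integer combination of small loops around the eight points at infinity. The coefficients are locally constant in $t$. Near one of these points choose coordinates with $\varphi=z'/z$ and $\sigma=\psi(z,z')z^{-2}\,dz\wedge dz'$. On the curve $\varphi=t$ we then have
$$
\sigma/d\varphi=\pm\psi(z,tz)\,dz/z.
$$
The residue of this form does not depend on $t$. Hence its period over $\delta_t$, which is half of its period over $\delta_t-\iota\delta_t$, does not depend on $t$ either. By (\ref{E:period}), $g\in F_0$. \qed

\section{Concluding remarks}

Conjecture \ref{C:alg} is not fully settled here. What remains is the case in which $n\ge3$ and both $M$ and $\widehat M$ are ruled. Then the forms $f_j$ have a common zero, the module $Q$ of Lemma \ref{L:count} is infinite-dimensional, and the leading term alone gives no bound.

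The last part of the proof shows that quartics of types (a), (b), (c) have rank at least $6$, $5$, $4$, respectively. By Theorem \ref{T:main}, a surface that is not ruled has rank at most $6$. We have not determined the exact rank of every surface of types (b) and (c).

\end{document}
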